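\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}
\newcommand{\pf}{\noindent{\it Proof}.\ }
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Properly infinite normal quotients are ranges of normal contractive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a properly infinite $JBW^*$-triple with separable predual. We show that if $W$ is the image of a $JBW^*$-triple $Z$ under a bounded weak* continuous linear map, then $W$ is isometric to the range of a normal contractive projection on $Z$.
\end{abstract}

\begin{center}
{\bf Introduction}
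\end{center}

The range of a normal contractive projection on a $JBW^*$-triple is again a $JBW^*$-triple. Chu, Neal and Russo \cite{CNR}, and independently Bunce and Peralta \cite{BP}, proved that the range is of type I, or semifinite, whenever the domain is. This extends Tomiyama's theorem on conditional expectations. The proofs rest on algebraic identities which depend on the projection having norm one.

For von Neumann algebras, the norm one condition has recently been relaxed. Huang and Sukochev \cite{HS}, solving a problem of Haagerup, Rosenthal and Sukochev \cite{HRS}, showed that the predual of a type III algebra is not isomorphic to a subspace of a semifinite predual. Gao, Huang and Zhu \cite{GHZ} then considered {\it hyperfinite} type III algebras $M$ and $N$ with separable preduals. They showed that $M_*$ is isomorphic to a subspace of $N_*$ exactly when there is an equivariant normal unital positive map from the flow of weights of $N$ to that of $M$. In that case $M_*$ is also isometric to a contractively complemented subspace of $N_*$. Both papers treat $L_p$-spaces as well, which we do not consider.

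These results suggest a question that goes beyond any single invariant. Suppose that a $JBW^*$-triple $W$ is the image of a $JBW^*$-triple $Z$ under an arbitrary bounded weak* continuous map. Must $W$ be isometric to the range of a normal contractive projection on $Z$? We prove that it must, provided that $W$ is properly infinite and has separable predual. This covers all such triples of type III, and all properly infinite von Neumann algebras with separable predual. No hyperfiniteness is assumed, and nothing at all is assumed about $Z$.

Every property inherited by ranges of normal contractive projections is therefore inherited by these images. Type is one such property and injectivity is another. For example, the predual of $L(\mathbb F_2)\vt B(\ell_2)$ is not isomorphic to a subspace of the predual of any injective von Neumann algebra. We also obtain an algebraic criterion for two properly infinite triples with separable preduals to have isomorphic preduals. The corresponding problem for algebras of type II$_1$ is settled here only for completely isomorphic embeddings; see the remarks which end section~\ref{sect:4}.

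The plan of the paper is this. Section~\ref{sect:1} contains the background and the results we quote. In section~\ref{sect:2} we obtain a conditional expectation from a completely positive embedding of preduals (Proposition~\ref{prop:cp}). In section~\ref{sect:3} we remove the positivity (Proposition~\ref{prop:cb}). In section~\ref{sect:4} we remove the complete boundedness, which gives the main result for von Neumann algebras (Theorem~\ref{thm:vn}). The main result for triples is Theorem~\ref{thm:triple} in section~\ref{sect:5}, where we also return to the preservation of type.

\section{Motivation and Background}\label{sect:1}

An {\it isometric} copy of one von Neumann algebra predual inside another is contractively complemented, by work of Kirchberg; see \cite{ORS}. The difficulty is thus to pass from isomorphic to isometric embeddings. A commutative prototype is the theorem of Enflo and Starbird \cite{ES} that each isomorphic copy of $L_1$ in $L_1$ contains a complemented copy. Haagerup and Musat \cite{HM} obtained a conditional expectation from a completely isomorphic, completely complemented embedding into an injective predual. In \cite{GHZ} an embedding is averaged over the unitary groups of a generating chain of finite-dimensional subalgebras and then disjointified in ultrapowers.

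We also disjointify, as in \cite{HRS,RX,GHZ}, but we take normal parts of weak* limits in order to stay inside the given algebra. In place of the average over unitary groups we use a random walk acting on both sides. This was suggested by the constancy of bi-harmonic functions on groups \cite{Kai} and by the double ergodicity theorem of Das and Peterson \cite{DP}. Finding an expectation through a copy of the identity bimodule is a known method; see \cite{BMO}.

We now fix terminology. A bounded linear map is {\it normal} if it is weak* continuous. Let $W$ and $Z$ be $JBW^*$-triples. We call $W$ a {\it normal quotient} of $Z$ if there is a normal map of $Z$ onto $W$. Equivalently, $W_*$ is isomorphic to a subspace of $Z_*$. We write $W\prec Z$ if there are normal contractions
\[
\pi:W\to Z,\qquad E:Z\to W,\qquad E\pi=\mathrm{id}.
\]
This transitive relation says that $W$ is isometric to the range of a normal contractive projection on $Z$. For von Neumann algebras, we say that $W$ {\it embeds with expectation} in $Z$ if $\pi$ can be chosen to be a *-homomorphism, not necessarily unital, and $E$ to be completely positive.

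We use Haagerup's spaces $L_p(M)$ and identify $M_*$ with $L_1(M)$ through the functional $\tr$; see \cite{PX}. Matrices over $L_p(M)$, possibly rectangular, are normed in $L_p(M\vt B(\ell_2))$. A linear map $T:L_1(M)\to L_1(N)$ is a {\it complete embedding} if there are $c,C>0$ such that
\[
c\|X\|_1\le\|[TX_{\mu\nu}]\|_1\le C\|X\|_1
\]
for every finite matrix $X=[X_{\mu\nu}]$ over $L_1(M)$.

We use Douglas factorization freely. In particular, if $\beta,\beta_k\in L_2(N)$ and $\sum\beta_k^*\beta_k\le\beta^*\beta$, then $\beta_k=U_k\beta$ with $U_k\in N$ and $\sum U_k^*U_k\le1$. When $N$ is properly infinite, $s_1,s_2,\dots$ denote isometries in $N$ with orthogonal ranges. The map $(\zeta_k)\mapsto\sum\zeta_ks_k^*$ then shows that every countably generated normal left Hilbert $N$-module is isomorphic to $L_2(N)p$ for a projection $p\in N$.

The following known results hold for every von Neumann algebra $N$.
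\begin{description}
\item[(G)] \cite{Ha} For each weak*-weak continuous linear map $u$ from $N$ into a Hilbert space, there is $\rho\in L_1(N)_+$ with $\|\rho\|_1\le2\|u\|^2$ and
\[
\|uz\|^2\le\|z\|_\rho^2:=\tr\big(\rho(z^*z+zz^*)\big)\qquad(z\in N).
\]
\item[(K)] \cite{LPP} There is an absolute constant $\kappa$ such that, for finite families $y_l\in L_1(N)$, $z_l\in N$ and independent random signs $\varepsilon_l$,
\[
\Big|\sum\tr(z_ly_l)\Big|\le\kappa\max\Big(\Big\|\sum z_l^*z_l\Big\|,\Big\|\sum z_lz_l^*\Big\|\Big)^{1/2}\,\mathbb E\Big\|\sum\varepsilon_ly_l\Big\|_1 .
\]
\item[(A)] \cite{Ak} A bounded strong* null sequence in $N$ tends to $0$ uniformly on each relatively weakly compact subset of $L_1(N)$.
\item[(S)] \cite{Ra,RX} Each bounded sequence in $L_1(N)$ has a subsequence $(y_l)$ for which there are mutually orthogonal projections $e_l\in N$ with $\{y_l-e_ly_le_l\}$ relatively weakly compact.
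\item[(W)] \cite{Pa} A normal completely bounded map $N\to B(H)$ has the form $V_1^*\pi(\cdot)V_2$, with $V_1,V_2$ bounded and $\pi$ a normal representation. (Take the normal part of the representation in Wittstock's theorem.)
\end{description}

In sections~\ref{sect:1}--\ref{sect:4}, $M$ is a nonzero von Neumann algebra with separable predual and $\varphi\in L_1(M)$ is a faithful normal state. We write $\sigma_t(x)=\varphi^{\ii t}x\varphi^{-\ii t}$. The next lemma provides the steps of the random walk.

\begin{lemma}\label{lem:walk}
There are self-adjoint elements $x_0,x_1,\dots$ spanning a weak* dense subspace of $M$, and elements $a_k\in M$ with $\sum\|a_k\|^2\le2$, such that
\[
x_k\varphi^{1/4}=\varphi^{1/4}a_k,\qquad\sum_ka_ka_k^*=1,\qquad\sum_ka_k^*\varphi a_k=\varphi .
\]
\end{lemma}
\pf Choose self-adjoint entire elements $x_1,x_2,\dots$ with weak* dense span. Scale them so that $a_k=\sigma_{\ii/4}(x_k)$ satisfy $\sum_{k\ge1}\|a_k\|^2\le1$, and put
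\[
g=\varphi^{1/4}\Big(1-\sum_{k\ge1}a_ka_k^*\Big)\varphi^{1/4}\le\varphi^{1/2}.
\]
Then $(\varphi^{1/4}g\varphi^{1/4})^{1/2}\le\varphi^{1/2}$. So the left side equals $\varphi^{1/4}x_0\varphi^{1/4}$ for some $x_0\in M_+$, and squaring gives $x_0\varphi^{1/2}x_0=g$. As $g\le\varphi^{1/2}$, we have $x_0\varphi^{1/4}=\varphi^{1/4}a_0$ for a contraction $a_0$. Now $g=\varphi^{1/4}a_0a_0^*\varphi^{1/4}$, whence $\sum_{k\ge0}a_ka_k^*=1$. Finally $a_k^*\varphi^{1/2}=\varphi^{1/4}x_k\varphi^{1/4}=\varphi^{1/2}a_k$, so
\[
\sum a_k^*\varphi a_k=\varphi^{1/2}\sum a_ka_k^*\,\varphi^{1/2}=\varphi.
\]
\qed

The first relation in the lemma implies that $t\mapsto\sigma_t(x_k)$ extends to a strong* continuous function on the strip $|\mathrm{Im}\,z|\le1/4$. This function is analytic inside the strip and bounded by $\|a_k\|$, and $\sigma_{\ii/4}(x_k)=a_k$, $\sigma_{-\ii/4}(x_k)=a_k^*$.

For a word $w=(k_1,\dots,k_n)$ of length $|w|=n$, let $\bar w$ be the reversed word. Put $x_w=x_{k_1}\cdots x_{k_n}$, $a_w=a_{k_1}\cdots a_{k_n}$ and
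\[
\xi_w=\varphi^{1/2}a_w=\varphi^{1/4}x_w\varphi^{1/4}.
\]
The vectors $\xi_k$ span a dense subspace of $L_2(M)$, and
\begin{equation}\label{eq:words}
\sum_{|w|=n}a_wa_w^*=1,\qquad\sum_{|w|=n}\xi_w^*\xi_w=\varphi .
\end{equation}

\section{Completely positive embeddings of preduals}\label{sect:2}

We first turn a lower bound in $L_1$ into a lower bound in $L_2$ along the walk.

\begin{lemma}\label{lem:L2}
Let $M$ be a unital von Neumann subalgebra of $B$, and let $\omega\in L_1(B)_+$. Suppose that, for some $c>0$,
\begin{equation}\label{eq:lower}
\|\omega^{1/2}X\omega^{1/2}\|_1\ge c\,\|\varphi^{1/2}X\varphi^{1/2}\|_1
\end{equation}
for all finite matrices $X$ over $M$. Then there is an integrable function $G\ge0$ on $\mathbb R$ such that
\[
\inf_n\int G(t)\sum_{|w|=n}\|\omega^{1/4}\sigma_t(x_w)\omega^{1/4}\|_2^2\,dt>0 .
\]
\end{lemma}
\pf For $f\in C_c^\infty(\mathbb R)$ write $f(s)=\int\check f(t)e^{\ii st}dt$, and put
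\[
x(f,m)=\int\check f(t)e^{-\ii mt}\sigma_t(x)\,dt\qquad(x\in M,\ m\in\mathbb Z).
\]
Let $\Delta$ be the modular operator of $\varphi$. Replacing $x$ by $x(f,m)$ amounts to applying $f(\log\Delta-m)$ to $x\varphi^{1/2}$, or to $\varphi^{1/4}x\varphi^{1/4}$.

Let $H$ be a Schwartz function and $\eta$ a bounded continuous function with values in a Hilbert space. Periodization, Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:bessel}
\sum_m\Big\|\int H(t)e^{-\ii mt}\eta(t)\,dt\Big\|^2\le K_H\int|H(t)|\,\|\eta(t)\|^2dt,
\end{equation}
where $K_H=2\pi\sup_t\sum_k|H(t+2\pi k)|$.

Fix a real $f\in C_c^\infty(\mathbb R)$ with $\sum_mf(s-m)^2=1$. Fix $n$, let $w$ range over the words of length $n$, and put $x_{w,m}=x_w(f,m)$. For $\psi=\varphi$ or $\omega$ let
\[
S_\psi=\sum_{w,m}\|\psi^{1/4}x_{w,m}\psi^{1/4}\|_2^2 .
\]
Then $S_\varphi=\sum_w\|\xi_w\|_2^2=1$. In view of (\ref{eq:bessel}), the lemma will follow, with $G=|\check f|$, once $S_\omega$ is bounded below independently of $n$.

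Let $f_\pm(s)=e^{\pm s/4}f(s)$. Since $\sigma_{\ii/4}(x_w)=a_w$ and $\sigma_{-\ii/4}(x_w)=a_{\bar w}^*$, we have
\[
e^{-m/4}x_{w,m}=a_w(f_+,m),\qquad e^{m/4}x_{w,m}=a_{\bar w}^*(f_-,m).
\]
Apply (\ref{eq:bessel}) to the functions $t\mapsto\sigma_t(a_w)^*\zeta$, where $\zeta\in L_2(M)$, and sum over $w$ using (\ref{eq:words}). We obtain a constant $K$, depending only on $f$, with
\begin{equation}\label{eq:rowcol}
\sum_{w,m}e^{-m/2}x_{w,m}x_{w,m}^*\le K,\qquad\sum_{w,m}e^{m/2}x_{w,m}^*x_{w,m}\le K .
\end{equation}

Next we absorb these weights into matrices. Fix $d\ge1$, and let $I_1,\dots,I_d$ be disjoint sets with $|I_k|=n_k=\lceil e^k\rceil$. Consider matrices indexed by their union. Let $\delta$ be the diagonal density matrix equal to $1/(dn_k)$ on $I_k$, and put $\Phi=\varphi\otimes\delta$ and $\Omega=\omega\otimes\delta$. Let $(z_\iota)$ be the family
\[
(n_kn_l)^{-1/4}\,x_{w,k-l}\otimes e_{\mu\nu}\qquad(|w|=n,\ \mu\in I_k,\ \nu\in I_l,\ 1\le k,l\le d).
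\]
Since $n_l/n_k\le2e^{l-k}$, (\ref{eq:rowcol}) gives $\sum z_\iota z_\iota^*\le2K$ and $\sum z_\iota^*z_\iota\le2K$. For any finite subfamily, (K), (\ref{eq:lower}) and H\"older's inequality yield
\begin{align*}
\sum\|\Phi^{1/4}z_\iota\Phi^{1/4}\|_2^2
&=\sum\tr(z_\iota\Phi^{1/2}z_\iota^*\Phi^{1/2})\\
&\le\kappa\sqrt{2K}\,c^{-1}\,\mathbb E\Big\|\Omega^{1/2}\Big(\sum\varepsilon_\iota z_\iota^*\Big)\Omega^{1/2}\Big\|_1\\
&\le\kappa\sqrt{2K}\,c^{-1}\|\omega\|_1^{1/2}\Big(\sum\|\Omega^{1/4}z_\iota\Omega^{1/4}\|_2^2\Big)^{1/2}.
\end{align*}
The same inequality then holds for the whole family. For $\psi=\varphi$ or $\omega$,
\[
\sum_\iota\|(\psi\otimes\delta)^{1/4}z_\iota(\psi\otimes\delta)^{1/4}\|_2^2
=\frac1d\sum_{k,l=1}^d\sum_w\|\psi^{1/4}x_{w,k-l}\psi^{1/4}\|_2^2 ,
\]
which tends to $S_\psi$ as $d\to\infty$. Hence $1\le\kappa\sqrt{2K}\,c^{-1}\|\omega\|_1^{1/2}S_\omega^{1/2}$.\qed

\begin{proposition}\label{prop:cp}
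Let $N$ be properly infinite. If there is a completely positive complete embedding $J:L_1(M)\to L_1(N)$, then $M$ embeds with expectation in $N$.
\end{proposition}
\pf Complete $N\odot L_2(M)$ for the inner product
\[
\langle z\otimes\xi,z'\otimes\xi'\rangle=\langle J^*(z'^*z)\xi,\xi'\rangle .
\]
This gives a normal $N$-$M$-bimodule which is countably generated over $N$. We identify it with $L_2(N)p$. The right action of $M$ then comes from a normal unital *-homomorphism $\pi:M\to B=pNp$. The vector $\zeta=1\otimes\varphi^{1/2}$ satisfies
\[
J(\varphi^{1/2}x\varphi^{1/2})=\zeta\pi(x)\zeta^*\qquad(x\in M).
\]
In particular $\pi$ is injective, and we regard $M$ as a subalgebra of $B$. Then (\ref{eq:lower}) holds with $\omega=\zeta^*\zeta$.

For $|\mathrm{Im}\,z|\le1/4$ define an operator on $L_2(B)$ by
\[
\Theta_z\eta=\sum_k\sigma_z(x_k)\,\eta\,\sigma_z(x_k).
\]
If $z=s+\ii/4$ and $b_k=\sigma_s(a_k)$, then $\sum b_kb_k^*=1$ and
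\begin{equation}\label{eq:boundary}
\langle\Theta_z\eta,\eta'\rangle=\sum_k\langle\eta b_k,b_k^*\eta'\rangle .
\end{equation}
So $\Theta_z$ is a contraction on the upper edge of the strip. Since $\Theta_{\bar z}=\Theta_z^*$, the three lines theorem shows that it is a contraction throughout. For real $t$,
\[
\langle\Theta_t^n\omega^{1/2},\omega^{1/2}\rangle=\sum_{|w|=n}\|\omega^{1/4}\sigma_t(x_w)\omega^{1/4}\|_2^2 .
\]
If no $\Theta_t$ with $t$ real had a nonzero fixed vector, the Ces\`aro means of these numbers would tend to $0$ for every $t$, by the mean ergodic theorem. By dominated convergence this would contradict Lemma~\ref{lem:L2}. Hence $\Theta_t\eta=\eta$ for some real $t$ and some $\eta\ne0$.

By the maximum principle, $\langle\Theta_z\eta,\eta\rangle=\|\eta\|_2^2$ on the whole strip. Thus equality holds in the Cauchy--Schwarz estimate of (\ref{eq:boundary}), that is,
\[
\sigma_{s-\ii/4}(x_k)\,\eta=\eta\,\sigma_{s+\ii/4}(x_k)\qquad(s\in\mathbb R,\ k\ge0).
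\]
Let $g$ be a Gaussian and $x^g=\int g(s)\sigma_s(x)\,ds$. Integrating, we get $\sigma_{-\ii/4}(x^g)\eta=\eta\,\sigma_{\ii/4}(x^g)$ for $x=x_k$. Both sides are weak*-weak continuous in $x$, so this holds for all $x\in M$. Letting $g$ run through an approximate identity, we conclude that
\begin{equation}\label{eq:central}
y\eta=\eta\,\sigma_{\ii/2}(y)\qquad\text{for every entire }y\in M .
\end{equation}
The vector $\varphi^{1/2}\in L_2(M)$ satisfies the same relation.

It follows from (\ref{eq:central}) that $y\eta\eta^*=\eta\eta^*\sigma_\ii(y)$. So the normal functional $x\mapsto\langle x\eta,\eta\rangle$ on $M$ satisfies the same KMS condition as $\varphi$. It therefore equals $\varphi(h\,\cdot)$, with $h\ge0$ affiliated with the centre of $M$ \cite[Proposition 5.3.29]{BR}. Choose a nonzero central projection $q\in M$ on which $h$ is bounded and boundedly invertible. Then
\[
R(x\varphi^{1/2})=x\,qh^{-1/2}\eta\qquad(x\in qM)
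\]
defines an isometry $R:qL_2(M)\to L_2(B)$, which is an $M$-bimodule map by (\ref{eq:central}). For $b\in B$ the operator $R^*bR$ commutes with the right action of $M$, so it lies in $qM$. Thus $b\mapsto R^*bR$ is a normal completely positive contraction of $B$ into $qM$ which fixes $qM$. Hence $qM$ embeds with expectation in $N$.

The argument applies to every nonzero central summand of $M$. So there are countably many central projections $q_n$ with sum $1$, and maps $\pi_n,E_n$ embedding $q_nM$ with expectation in $N$. Put $\pi(x)=\sum s_n\pi_n(q_nx)s_n^*$ and $E(z)=\sum E_n(s_n^*zs_n)$.\qed

\section{Completely isomorphic embeddings of preduals}\label{sect:3}

For $g,h\in L_1(N)_+$ let
\[
F(g,h)=\|g^{1/2}h^{1/2}\|_1=\tr\big((g^{1/2}hg^{1/2})^{1/2}\big)
\]
be their fidelity. It is symmetric, and it is increasing and concave in each variable. For $r\ge0$ we have $F(g,h+r)\le F(g,h)+\|g\|_1^{1/2}\|r\|_1^{1/2}$; in particular $F$ is norm continuous. By polar decomposition,
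\begin{equation}\label{eq:fid}
\|\beta\alpha\|_1=F(\beta^*\beta,\alpha\alpha^*)
\end{equation}
for rectangular matrices $\beta,\alpha$ over $L_2(N)$ of finite $L_2$-norm.

By the {\it normal limit} of a bounded family in $L_1(N)$ along an ultrafilter we mean the normal part of its weak* limit in $N^*$. This operation is linear and positive, and on matrices it acts entrywise.

\begin{lemma}\label{lem:limit}
Let $(g_n)$ and $(h_m)$ be bounded families in $L_1(N)_+$, with normal limits $g$ and $h$ along ultrafilters $\mathcal U$ and $\mathcal V$.
\begin{description}
\item[(i)] $F(g,h)\ge\lim_{n,\mathcal U}\lim_{m,\mathcal V}F(g_n,h_m)$.
\item[(ii)] Given $A\in\mathcal U$ and $\epsilon>0$, there are a convex combination $g'$ of $\{g_n:n\in A\}$ and $r\in L_1(N)_+$ with $g\le g'+r$ and $\|r\|_1<\epsilon$.
\end{description}
\end{lemma}
\pf (i) By symmetry it suffices to show that $F(f,h)\ge\lim_mF(f,h_m)$ for a fixed $f\in L_1(N)_+$. The singular part of the weak* limit of $(h_m)$ vanishes on an increasing net of projections $q$ with supremum $1$. For each such $q$ we have $qh_mq\to qhq$ weakly. The function $F(f,\cdot)$ is concave and norm continuous, hence weakly upper semicontinuous. Therefore
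\begin{align*}
\lim_mF(f,h_m)&\le\lim_mF(f,qh_mq)+\|f^{1/2}(1-q)\|_2\sup_m\|h_m\|_1^{1/2}\\
&\le F(f,qhq)+\|f^{1/2}(1-q)\|_2\sup_m\|h_m\|_1^{1/2}.
\end{align*}
Now let $q$ increase to $1$.

(ii) We must show that $g$ lies in the closure of $\mathrm{conv}\{g_n:n\in A\}-L_1(N)_+$. If it did not, separation would give $b\in N_+$ with $\tr(gb)>\sup_{n\in A}\tr(g_nb)$. But $\tr(gb)\le\lim_{\mathcal U}\tr(g_nb)$.\qed

\begin{lemma}\label{lem:kernel}
Let $N$ be properly infinite. Let $[K_{rr'}]$ be a countable matrix over $L_1(N)$ whose finite principal submatrices are positive. Then $K_{rr'}=\gamma_r\gamma_{r'}^*$ for some $\gamma_r\in L_2(N)$.
\end{lemma}
\pf Choose $t_r>0$ such that $H=[t_rt_{r'}K_{rr'}]$ belongs to $L_1(N\vt B(\ell_2))$, and put $\gamma_r=t_r^{-1}\sum_k(H^{1/2})_{rk}s_k^*$.\qed

We shall apply this lemma to positive $L_1(N)$-valued sesquilinear forms on a vector space with a countable basis. It shows that they can be written as $\alpha(v)\alpha(v')^*$, or as $\beta(u)^*\beta(u')$, with $\alpha$ or $\beta$ a linear map into $L_2(N)$.

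\begin{proposition}\label{prop:cb}
Let $N$ be properly infinite. If there is a complete embedding $T:L_1(M)\to L_1(N)$, then $M$ embeds with expectation in $N$.
\end{proposition}
\pf We construct a completely positive complete embedding and then apply Proposition~\ref{prop:cp}. Let $c,C$ be the constants of $T$. Apply (W) to $T^*:N\to M\subset B(L_2(M))$. The submodule generated by the ranges of $V_1$ and $V_2$ is countably generated, so it embeds in $L_2(N)$. We obtain bounded linear maps $\beta_0,\alpha_0:L_2(M)\to L_2(N)$ with
\[
T(\xi\eta)=\beta_0(\xi)\alpha_0(\eta)\qquad(\xi,\eta\in L_2(M)).
\]
Let $D$ be the linear span of $1,a_0,a_1,\dots$, and let $D^*=\{u^*:u\in D\}$. For $u,u'\in D$ and $v,v'\in D^*$ put
\begin{align*}
\omega_n(u,u')&=\frac1n\sum_{1\le|w|\le n}\beta_0(\xi_wu)^*\beta_0(\xi_wu'),\\
\varpi_n(v,v')&=\frac1n\sum_{1\le|w|\le n}\alpha_0(v\xi_w^*)\alpha_0(v'\xi_w^*)^* .
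\end{align*}
By (\ref{eq:words}), these are bounded sequences in $L_1(N)$. Take their normal limits along a free ultrafilter. By Lemma~\ref{lem:kernel} the limits are $\beta(u)^*\beta(u')$ and $\alpha(v)\alpha(v')^*$, for linear maps $\beta:D\to L_2(N)$ and $\alpha:D^*\to L_2(N)$.

Let $[u_{\mu r}]$ and $[v_{r\nu}]$ be finite matrices over $D$ and $D^*$, and let $X$ be their product. We claim that
\begin{equation}\label{eq:claim}
c\|\varphi^{1/2}X\varphi^{1/2}\|_1\le\Big\|\Big[\sum_r\beta(u_{\mu r})\alpha(v_{r\nu})\Big]_{\mu,\nu}\Big\|_1\le C\|\varphi^{1/2}X\varphi^{1/2}\|_1 .
\end{equation}
By (\ref{eq:fid}) the middle term is $F(g,h)$, where $g$ and $h$ are the normal limits of
\[
g_n=\Big[\sum_\mu\omega_n(u_{\mu r},u_{\mu r'})\Big]_{r,r'},\qquad
h_n=\Big[\sum_\nu\varpi_n(v_{r\nu},v_{r'\nu})\Big]_{r,r'} .
\]
Let $g'$ and $h'$ be convex combinations of the $g_n$ and of the $h_n$. By (\ref{eq:fid}) again,
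\[
F(g',h')=\big\|\big[T(\lambda_w\lambda'_{w'}\,\xi_wX_{\mu\nu}\xi_{w'}^*)\big]_{(\mu,w),(\nu,w')}\big\|_1 ,
\]
where the weights satisfy $\sum\lambda_w^2\xi_w^*\xi_w=\varphi=\sum\lambda_w'^2\xi_w^*\xi_w$. The matrix to which $T$ is applied therefore has norm $\|\varphi^{1/2}X\varphi^{1/2}\|_1$. So $F(g',h')$ satisfies both bounds in (\ref{eq:claim}). Parts (i) and (ii) of Lemma~\ref{lem:limit} transfer the lower and the upper bound, respectively, to $F(g,h)$. This proves the claim.

By (\ref{eq:claim}), the formula
\[
T'(\varphi^{1/2}uv\varphi^{1/2})=\beta(u)\alpha(v)\qquad(u\in D,\ v\in D^*)
\]
defines a linear map on a dense subspace of $L_1(M)$, and this map extends to a complete embedding. It remains to show that $T'$ is completely positive up to a partial isometry.

Since $\xi_wa_k=\xi_{wk}$, the sum $\sum_k\omega_n(a_k,a_k)$ differs from $\omega_n(1,1)$ by at most $2\|\beta_0\|^2/n$ in norm. Passing to normal limits in each finite partial sum, we get $\sum_k\beta(a_k)^*\beta(a_k)\le\beta(1)^*\beta(1)$. In the same way $\sum_k\alpha(a_k^*)\alpha(a_k^*)^*\le\alpha(1)\alpha(1)^*$. Hence there are $U_k,V_k\in N$ with
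\[
\beta(a_k)=U_k\beta(1),\quad\alpha(a_k^*)=\alpha(1)V_k^*,\quad\sum U_k^*U_k\le1,\quad\sum V_k^*V_k\le1 .
\]
Let $y=T'(\varphi)=\beta(1)\alpha(1)$, with polar decomposition $y=v|y|$. Then $T'(\xi_k\xi_l^*)=U_kyV_l^*$. Since $\sum\xi_k\xi_k^*=\varphi$ by (\ref{eq:words}), we have $y=\sum U_kyV_k^*$, and so
\[
\|y\|_1=\tr(v^*y)=\sum_k\big\langle U_kv|y|^{1/2},\,vV_k|y|^{1/2}\big\rangle .
\]
Each of the two families of vectors on the right has sum of squared norms at most $\|y\|_1$. So equality holds in the Cauchy--Schwarz inequality. Writing $\zeta_k=V_k|y|^{1/2}$, this means that
\[
U_kv|y|^{1/2}=v\zeta_k\quad\text{and}\quad v^*v\zeta_k=\zeta_k .
\]
Thus $T'(\xi_k\xi_l^*)=v\zeta_k\zeta_l^*$. Put $J=v^*T'(\cdot)$, so that $J(\xi_k\xi_l^*)=\zeta_k\zeta_l^*$. The $\xi_k$ span a dense subspace of $L_2(M)$. It follows that $J$ is completely positive and that $T'=vJ(\cdot)$. Hence $J$ is also a complete embedding.\qed

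\section{Normal quotients of von Neumann algebras}\label{sect:4}

For a von Neumann algebra $N$, let $N_\infty$ be its properly infinite summand and put $\mathcal N=N_\infty\oplus N_\infty^{\rm op}$. From an isomorphic embedding we first extract an array of maps which behaves like a complete embedding.

\begin{lemma}\label{lem:array}
Let $M$ be properly infinite and suppose that $M_*$ is isomorphic to a subspace of $N_*$. Then there are $c>0$ and linear maps $T_{ij}:L_1(M)\to L_1(\mathcal N)$, for $i$ even and $j$ odd, such that every $n\times n$ matrix $X$ over $L_1(M)$ satisfies:
\begin{description}
\item[(a)] $\|[T_{i_\mu j_\nu}X_{\mu\nu}]\|_1\le2\|X\|_1$ whenever $i_1,\dots,i_n,j_1,\dots,j_n$ are distinct;
\item[(b)] $\lim_{i_1}\cdots\lim_{i_n}\lim_{j_1}\cdots\lim_{j_n}\|[T_{i_\mu j_\nu}X_{\mu\nu}]\|_1\ge c\|X\|_1$, the limits being taken along any free ultrafilters.
\end{description}
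\end{lemma}
\pf Since $M\cong M\vt B(\ell_2)$, there is $T:L_1(M\vt B(\ell_2))\to L_1(N)$ with $c\|X\|_1\le\|TX\|_1\le\|X\|_1$. Put $y_{ij}(x)=T(x\otimes e_{ij})$ and $\varphi_i=\varphi\otimes e_{ii}$. Apply (G) to the maps
\[
z\mapsto\big((T^*z)\varphi_i^{1/2},\ \varphi_i^{1/2}T^*z\big).
\]
We obtain $\rho_i\in L_1(N)_+$ with $\|\rho_i\|_1\le4$ such that, for $x=\varphi^{1/2}x'\varphi^{1/2}$ with $x'\in M$,
\begin{equation}\label{eq:control}
|\tr(y_{ij}(x)z)|\le\|x'\|\min\big(\|z\|_{\rho_i},\|z\|_{\rho_j}\big)\qquad(z\in N).
\end{equation}
By (S), after discarding some indices and renumbering, there are mutually orthogonal projections $p_i\in N$ such that $\{\rho_i-p_i\rho_ip_i\}$ is relatively weakly compact. Define
\[
\widetilde T_{ij}x=\big(p_iy_{ij}(x)p_j,\ p_jy_{ij}(x)p_i\big)\in L_1(N\oplus N^{\rm op}),
\]
and let $T_{ij}x$ be its component in $L_1(\mathcal N)$.

A matrix over $L_1(N^{\rm op})$ has the norm of the transposed matrix over $L_1(N)$. So, for distinct indices and with $Y_{\mu\nu}=y_{i_\mu j_\nu}(X_{\mu\nu})$,
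\begin{equation}\label{eq:two}
\|[\widetilde T_{i_\mu j_\nu}X_{\mu\nu}]\|_1=\Big\|\sum p_{i_\mu}Y_{\mu\nu}p_{j_\nu}\Big\|_1+\Big\|\sum p_{j_\nu}Y_{\mu\nu}p_{i_\mu}\Big\|_1 .
\end{equation}
The first sum is the average, over independent signs, of
\[
\Big(\sum\varepsilon_\mu p_{i_\mu}\Big)\,T\Big(\sum\varepsilon_\mu\varepsilon'_\nu X_{\mu\nu}\otimes e_{i_\mu j_\nu}\Big)\,\Big(\sum\varepsilon'_\nu p_{j_\nu}\Big).
\]
Its norm is therefore at most $\|X\|_1$. The second sum is treated in the same way, and (a) follows.

In proving (b) we may assume, by (a) and density, that the entries of $X$ lie in $\varphi^{1/2}M\varphi^{1/2}$. We first prove (b) for $\widetilde T$. If it fails, there are $\epsilon>0$ and a sequence of tuples $(i_\mu^l,j_\nu^l)$, $l\ge1$, with no index used twice, for which (\ref{eq:two}) is at most $c\|X\|_1-2\epsilon$. The elements
\[
X_l=\sum X_{\mu\nu}\otimes e_{i^l_\mu j^l_\nu}
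\]
have orthogonal left supports and orthogonal right supports. Hence $\|\sum t_lTX_l\|_1\ge c\|X\|_1\sum|t_l|$ for all scalars $t_l$.

By (S), we may pass to a subsequence and find orthogonal projections $e_l$ such that $TX_l-e_l(TX_l)e_l$ converges weakly. By Mazur's theorem, this last sequence has disjointly supported convex combinations, arbitrarily far out, within $\epsilon$ of each other. The corresponding combinations of the $TX_l$ are at distance at least $2c\|X\|_1$. It follows that $\|e_l(TX_l)e_l\|_1>c\|X\|_1-\epsilon$ for infinitely many $l$. For these $l$ choose contractions $z_l\in e_lNe_l$ with
\begin{equation}\label{eq:norming}
\tr((TX_l)z_l)>c\|X\|_1-\epsilon .
\end{equation}
Note that $z_l\to0$ strong*.

Fix $\mu,\nu$ and write $i=i^l_\mu$, $j=j^l_\nu$, $y=y_{ij}(X_{\mu\nu})$. Then
\[
y-p_iyp_j-p_jyp_i=p_i^\perp yp_i^\perp+p_j^\perp yp_j^\perp-(p_i+p_j)^\perp y(p_i+p_j)^\perp .
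\]
Paired with $z_l$, each term on the right gives $\tr(yz_l')$. Here $z_l'\to0$ strong*, and $z_l'$ lies in $p_i^\perp Np_i^\perp$ or in $p_j^\perp Np_j^\perp$. In the first case
\[
\|z_l'\|_{\rho_i}^2=\tr\big((\rho_i-p_i\rho_ip_i)(z_l'^*z_l'+z_l'z_l'^*)\big)\longrightarrow0
\]
by (A), and the second case is the same with $j$ in place of $i$. By (\ref{eq:control}), all three terms tend to $0$. Summing over $\mu,\nu$ and using (\ref{eq:two}), we get $\limsup_l|\tr((TX_l)z_l)|\le c\|X\|_1-2\epsilon$. This contradicts (\ref{eq:norming}), so (b) holds for $\widetilde T$.

Finally, fix $i$ and let $z_j$ be contractions in the finite summand of $N$. In a finite algebra the involution is strongly continuous on bounded sets. So $p_jz_jp_i$ and $p_iz_jp_j$ tend to $0$ strong* as $j\to\infty$. By (\ref{eq:control}), the component of $\widetilde T_{ij}X_{\mu\nu}$ in the finite summand tends to $0$ in norm as $j\to\infty$. Hence (b) holds for $T_{ij}$.\qed

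The next lemma is a form of the standard factorization of Schur multipliers.

\begin{lemma}\label{lem:schur}
Let $N$ be properly infinite and let $y_{ij}\in L_1(N)$, $i,j\ge1$. Suppose that, for some $C>0$,
\[
\|[\lambda_i\lambda_j'y_{ij}]\|_1\le C\|\lambda\|_2\|\lambda'\|_2
\]
for all finitely supported scalar sequences $\lambda,\lambda'$. Then $y_{ij}=\beta_i\alpha_j$ for bounded sequences $(\beta_i)$, $(\alpha_j)$ in $L_2(N)$.
\end{lemma}
\pf Fix $n$ and let $y=[y_{ij}]_{i,j\le n}$. Consider the convex set of positive matrices $\left(\begin{smallmatrix}A&y\\y^*&B\end{smallmatrix}\right)$ over $L_1(N)$. For strictly positive $\lambda,\lambda'$, the polar decomposition of $[\lambda_i\lambda'_jy_{ij}]$ provides one with
\[
\sum\lambda_i^2\tr A_{ii}+\sum\lambda_j'^2\tr B_{jj}\le2C\|\lambda\|_2\|\lambda'\|_2\le C\big(\|\lambda\|_2^2+\|\lambda'\|_2^2\big).
\]
By separation in $\mathbb R^{2n}$, there is one whose diagonal entries all have norm at most $2C$. Take entrywise normal limits as $n\to\infty$. This leaves the $y_{ij}$ unchanged, and Lemma~\ref{lem:kernel} applies to the limit.\qed

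\begin{theorem}\label{thm:vn}
Let $M$ be a properly infinite von Neumann algebra with separable predual, and let $N$ be any von Neumann algebra. The following are equivalent:
\begin{description}
\item[(i)] $M_*$ is isomorphic, as a Banach space, to a subspace of $N_*$;
\item[(ii)] $M$ embeds with expectation in $N_\infty\oplus N_\infty^{\rm op}$;
\item[(iii)] $M\prec N_\infty$;
\item[(iv)] $M$ is isometric to the range of a normal contractive projection on $N$.
\end{description}
\end{theorem}
\pf The dual space $\mathcal N$ is isometric to $N_\infty\oplus N_\infty$, and $N_\infty\oplus N_\infty\prec N_\infty$. So (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i).

Assume (i), and take $T_{ij}$ from Lemma~\ref{lem:array}; in particular $\mathcal N\ne0$. By Proposition~\ref{prop:cb}, it suffices to construct a complete embedding of $L_1(M)$ into $L_1(\mathcal N)$.

Let $(y_k)$ be a basis of a dense subspace $D\subset L_1(M)$ of countable dimension. Since $\|[\lambda_i\lambda'_jy_k]\|_1=\|\lambda\|_2\|\lambda'\|_2\|y_k\|_1$, property (a) and Lemma~\ref{lem:schur} give $T_{ij}y_k=\beta_i^k\alpha_j^k$. Here both factors are bounded in $L_2(\mathcal N)$ for each fixed $k$. Choose $t_k>0$ with $\sum_kt_k^2\sup_i\|\beta_i^k\|_2^2<\infty$, and put
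\[
\beta_i=\sum_kt_k\beta_i^ks_k^*,\qquad\alpha_j(y_k)=t_k^{-1}s_k\alpha_j^k .
\]
Extend $\alpha_j$ linearly to $D$. Then $T_{ij}x=\beta_i\alpha_j(x)$, the sequence $(\beta_i)$ is bounded, and $(\alpha_j(x))_j$ is bounded for each $x\in D$.

Fix free ultrafilters on the even and on the odd integers. Let $\omega$ be the normal limit of $\beta_i^*\beta_i$. By Lemma~\ref{lem:kernel}, the normal limit of $\alpha_j(x)\alpha_j(x')^*$ is $\alpha(x)\alpha(x')^*$ for a linear map $\alpha:D\to L_2(\mathcal N)$. Define
\[
T'x=\omega^{1/2}\alpha(x)\qquad(x\in D).
\]
Let $X$ be an $n\times n$ matrix over $D$. Put $h_j^\nu=[\alpha_j(X_{\mu\nu})\alpha_j(X_{\mu'\nu})^*]_{\mu,\mu'}$, and let $h^\nu$ be its normal limit in $j$. By (\ref{eq:fid}),
\begin{align*}
\|[T'X_{\mu\nu}]\|_1&=F\Big(\mathrm{diag}(\omega,\dots,\omega),\ \sum_\nu h^\nu\Big),\\
\|[T_{i_\mu j_\nu}X_{\mu\nu}]\|_1&=F\Big(\mathrm{diag}(\beta_{i_1}^*\beta_{i_1},\dots,\beta_{i_n}^*\beta_{i_n}),\ \sum_\nu h^\nu_{j_\nu}\Big).
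\end{align*}
Property (b) and Lemma~\ref{lem:limit}(i), applied with product ultrafilters, give $\|[T'X_{\mu\nu}]\|_1\ge c\|X\|_1$.

For the upper bound we use Lemma~\ref{lem:limit}(ii) repeatedly. It gives pairwise disjoint finite sets $I_1,\dots,I_n,J_1,\dots,J_n$ and convex combinations
\[
g'_\mu=\sum_{i\in I_\mu}\lambda_i^2\beta_i^*\beta_i,\qquad h'_\nu=\sum_{j\in J_\nu}\lambda_j'^2h_j^\nu
\]
which dominate $\omega$ and $h^\nu$ respectively, up to errors of arbitrarily small norm. For $i\in I_\mu$ and $j\in J_\nu$ let $\widehat X_{ij}=\lambda_i\lambda'_jX_{\mu\nu}$. Then $\|\widehat X\|_1=\|X\|_1$. By (\ref{eq:fid}) and (a),
\[
F\Big(\mathrm{diag}(g'_1,\dots,g'_n),\ \sum_\nu h'_\nu\Big)=\|[T_{ij}\widehat X_{ij}]\|_1\le2\|X\|_1 .
\]
Hence $\|[T'X_{\mu\nu}]\|_1\le2\|X\|_1$, and $T'$ extends to a complete embedding.\qed

Injectivity passes to summands and opposite algebras, and to algebras which embed with expectation. So (ii) gives the following.

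\begin{corollary}\label{cor:inj}
Let $M$ be properly infinite with separable predual. If $M_*$ is isomorphic to a subspace of the predual of an injective von Neumann algebra, then $M$ is injective.
\end{corollary}

\noindent{\bf Remarks.} 1. An embedding with expectation induces an equivariant normal unital positive map between the flows of weights, and opposite algebras have the same flow; see \cite[Section 2]{GHZ}. So for $p=1$ the condition of Gao, Huang and Zhu is necessary for all type III algebras with separable preduals, hyperfinite or not. It is not sufficient in that generality. If $R_\infty$ is the injective factor of type III$_1$, then $L(\mathbb F_2)\vt R_\infty$ has the same flow as $R_\infty$. By Corollary~\ref{cor:inj}, its predual does not embed in that of $R_\infty$.

2. Theorem~\ref{thm:vn} fails for finite $M$: the algebra $M_2(\mathbb C)$ is a normal quotient of $\mathbb C^4$. For $M$ of type II$_1$ one can still ask whether (i) implies $M\prec N\vt B(\ell_2)$. Proposition~\ref{prop:cb} shows that it does when the embedding is complete, but we have not been able to decide the general case. Nor do we treat algebras $M$ with non-separable predual.

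\section{Normal quotients of $JBW^*$-triples}\label{sect:5}

We use the structure theorems of Horn \cite{Ho} and Horn and Neher \cite{HN}. Every $JBW^*$-triple is the sum of a type I triple and a continuous one. The type I part is an $\ell_\infty$-sum of triples $L_\infty(\Omega)\vt C$, with $C$ a Cartan factor. The continuous part has the form
\begin{equation}\label{eq:form}
pM\oplus H(A,\theta),\qquad H(A,\theta)=\{x\in A:\theta(x)=x\}.
\end{equation}
Here $M$ and $A$ are continuous von Neumann algebras, now of arbitrary size, $p\in M$ is a projection, and $\theta$ is an involutive *-antiautomorphism of $A$. The type II and type III parts are obtained by decomposing $M$ and $A$.

We may assume that $p$ has central support $1$. We may also assume that $\theta$ fixes the centre of $A$ pointwise. Indeed, a central projection $z$ with $z\theta(z)=0$ only contributes a summand $zA$, which can be added to $pM$.

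Call a triple {\it properly infinite} if it has the form (\ref{eq:form}) with $pMp$ and $A$ properly infinite, though not necessarily continuous. Either summand may be absent. Triples of type III are properly infinite, and so are properly infinite von Neumann algebras.

\begin{lemma}\label{lem:env}
Let $Z=pM\oplus H(A,\theta)$ be properly infinite and put $V=M\oplus A$. Then $Z\prec V$, and $qVq\prec Z$ for every $\sigma$-finite projection $q\in V$. If $Z_*$ is separable, then $V_*$ is separable and $V\prec Z$.
\end{lemma}
\pf The projections $x\mapsto px$ and $(\mathrm{id}+\theta)/2$ show that $Z\prec V$.

Let $e\in A$ be a maximal projection with $e\theta(e)=0$, and put $f=1-e-\theta(e)$. Suppose that $\theta$ is not the identity on $fAf$. Then $\theta(h)=-h$ for some nonzero self-adjoint $h\in fAf$, and the support of $h_+$ could be added to $e$. So $\theta$ is the identity on $fAf$, which means that $f$ is abelian. Since $A$ is properly infinite and $\theta$ fixes its centre, $e$ is properly infinite with central support $1$.

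The maps $x\mapsto x+\theta(x)$ and $y\mapsto eye$ show that $eAe\prec H(A,\theta)$. Hence $p'Vp'\prec Z$, where $p'=p\oplus e$. Every $\sigma$-finite projection $q\in V$ is equivalent to a subprojection of $p'$ \cite[Theorem 6.3.4]{KR}, so $qVq\prec Z$.

Suppose that $Z_*$ is separable. Then $p'$ is $\sigma$-finite, and so are $\theta(e)$ and $f$. The right supports of the elements of $pM$ have supremum $1$, so the separability of $(pM)_*$ implies that $M$ is $\sigma$-finite. Thus we may take $q=1$.\qed

\begin{lemma}\label{lem:split}
Every $JBW^*$-triple is a sum $Z_\infty\oplus Z_f$, where $Z_\infty$ is properly infinite or zero, and each separable subspace of $(Z_f)_*$ is isomorphic to a subspace of the predual of a finite von Neumann algebra.
\end{lemma}
\pf A triple $L_\infty(\Omega)\vt C$ with $C$ of type 1 has the form $pM$. If $C$ is infinite-dimensional of type 2 or 3, it has the form $H(A,\theta)$ with $A$ properly infinite. Split all summands of the forms $pM$ and $H(A,\theta)$ according to the finite and properly infinite parts of $pMp$ and $A$. Let $Z_\infty$ be the sum of the properly infinite parts. What remains is a sum of triples of four kinds.

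The first is $H(A,\theta)$ with $A$ finite, and here $H(A,\theta)\prec A$. The second is $L_\infty(\Omega)\vt C$ with $C$ finite-dimensional of type 2 or 3, and here $C\prec M_n(\mathbb C)$ for some $n$. The third is $L_\infty(\Omega)\vt C$ with $C$ a spin factor or exceptional. Such factors are uniformly isomorphic to Hilbert spaces, so these preduals embed uniformly in commutative $L_1$-spaces.

The last kind is a single summand $pM$ with $p$ finite. A separable subspace of its predual lies in $qL_1(M)p'$, where $p'\le p$ and $q$ are $\sigma$-finite and $q$ is dominated by the central support of $p'$. Then $q$ is a countable sum of projections subequivalent to $p'$. So $qL_1(M)p'$ embeds in the first column of $L_1(Q\vt B(\ell_2))$, where $Q=p'Mp'$ has a faithful normal tracial state. By \cite[Lemma 2.2]{HS}, such a column is isomorphic to a subspace of the predual of a finite von Neumann algebra.\qed

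\begin{theorem}\label{thm:triple}
Let $W$ be a properly infinite $JBW^*$-triple with separable predual, and let $Z$ be any $JBW^*$-triple. Then $W$ is a normal quotient of $Z$ if and only if $W$ is isometric to the range of a normal contractive projection on $Z$.
\end{theorem}
\pf Let $W$ be a normal quotient of $Z$. Let $V$ and $V'$ be the algebras which Lemma~\ref{lem:env} associates with $W$ and $Z_\infty$. Then $V_*$ is separable and embeds in $W_*$, hence in $Z_*$. By Lemmas~\ref{lem:env} and~\ref{lem:split}, it embeds in $(V'\oplus Q)_*$ for some finite von Neumann algebra $Q$.

Theorem~\ref{thm:vn} gives normal contractions $\pi:V\to V'$ and $E:V'\to V$ with $E\pi=\mathrm{id}$. The range of the preadjoint of $E$ is separable. So there is a $\sigma$-finite projection $q\in V'$ with $E(z)=E(qzq)$ for all $z\in V'$. Therefore
\[
W\prec V\prec qV'q\prec Z_\infty\prec Z .
\]
The converse is clear.\qed

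\begin{corollary}\label{cor:iso}
Let $W$ and $Z$ be properly infinite $JBW^*$-triples with separable preduals. Then $W_*$ and $Z_*$ are isomorphic Banach spaces if and only if each of $W$ and $Z$ is isometric to the range of a normal contractive projection on the other.
\end{corollary}
\pf Necessity follows from Theorem~\ref{thm:triple}. Conversely, suppose that $W\prec Z\prec W$, and let $V$ be associated with $W$ as in Lemma~\ref{lem:env}. Since $V\prec\ell_\infty(V)\prec V$, each of $W_*$ and $Z_*$ is isomorphic to a complemented subspace of $\ell_1(V_*)$ and contains a complemented copy of it. By Pe{\l}czy\'nski's decomposition method, both are isomorphic to $\ell_1(V_*)$.\qed

We end with the preservation of type under arbitrary normal surjections. For $W$ as in Theorem~\ref{thm:triple}, it follows from that theorem and \cite{CNR}. The general case reduces to known results on von Neumann algebras.

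\begin{corollary}\label{cor:type}
Let $W$ be a normal quotient of a $JBW^*$-triple $Z$. If $Z$ is of type I (respectively, semifinite), then so is $W$.
\end{corollary}
\pf The preduals of Cartan factors embed uniformly in trace classes. So if $Z$ is semifinite, $Z_*$ embeds in the predual of a semifinite von Neumann algebra. If $Z$ is of type I, each separable subspace of $Z_*$ embeds in $L_1(0,1;S_1)$, where $S_1=B(\ell_2)_*$.

The construction of $e$ in Lemma~\ref{lem:env} gives $f=0$ when $A$ is continuous. So if $W$ has a nonzero summand of type II or III, then $Q\prec W$ for a nonzero von Neumann algebra $Q$ of the same type. For $Z$ semifinite, type III is excluded by the theorem of Huang and Sukochev \cite[Theorem 1.1]{HS} recalled in the introduction. If $Q$ is of type II, then $R\prec Q$, where $R$ is the hyperfinite II$_1$ factor. This is excluded for $Z$ of type I, since $R_*$ does not embed in $L_1(0,1;S_1)$ \cite{HRS}.\qed

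\end{document}
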